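\documentclass{amsart}

\usepackage{amssymb,latexsym}
\usepackage{amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Omin}{\mathcal{O}_{\min}}
\newcommand{\nil}{\mathsf{N}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Rational smoothness of regular Hessenberg varieties]{Rational smoothness of regular Hessenberg varieties is governed by five patterns}
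\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Precup proved that regular Hessenberg varieties have palindromic Betti numbers and conjectured that they are rationally smooth. We disprove this conjecture and determine, for every reductive group, the Hessenberg spaces for which it is true. They are the spaces that avoid five root system patterns of rank at most three. Equivalently, each indecomposable component is the annihilator of the center of a parabolic nilradical. For $GL_n(\C)$ we also prove that a regular nilpotent Hessenberg variety is rationally smooth if and only if its indifference graph has no induced path on four vertices.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the Hessenberg spaces $H$ for which every regular Hessenberg variety $\B(x,H)$ is rationally smooth. The question comes from \cite{P}, where Precup extended a result of Brosnan and Chow \cite{BC} by showing that these varieties have palindromic Betti numbers in all Lie types. She suggested that they are rationally smooth, which would explain the symmetry. For Schubert varieties the two properties are equivalent, by a theorem of Carrell and Peterson \cite{C}. B\u{a}libanu and Crooks \cite{BaC} later proved that the cohomology ring of $\B(x,H)$ satisfies Poincar\'e duality, hard Lefschetz and the Hodge--Riemann relations, extending the nilpotent case from \cite{AHMMS}, and gave this as evidence for Precup's conjecture.

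We show that the conjecture is false, and that it holds for very few Hessenberg spaces. Suppose $\fg$ is simple and $H$ contains the negative simple root spaces. Our main result, Theorem \ref{main}, says that $\B(x,H)$ is rationally smooth for all regular $x$ if and only if $H^\perp$ is the center of the nilradical of a parabolic subalgebra. It also gives a criterion by pattern avoidance, valid for every $G$ and $H$. For $GL_n(\C)$, Theorem \ref{typeA} shows that one variety is enough to test the condition. If $x$ is regular nilpotent, or is any regular matrix with a Jordan block of size at least four, then $\B(x,H)$ is rationally smooth exactly when the indifference graph of $H$ has no induced path on four vertices.

Earlier work on the singularities of these varieties concerns singular loci and normality; see \cite{Ko2, IY, AI, IPW}. Two extreme cases of our results are close to known ones. When $H$ has codimension one the varieties fiber over hyperplane sections of adjoint varieties, whose singularities were studied by Knop \cite{Kn}. For the Peterson variety of $GL_n(\C)$, the reducible curve that obstructs rational smoothness is the spectrum of the quantum cohomology of a Grassmannian, described by Rietsch \cite{R}. Root system patterns, and their relation to torus fixed points, are borrowed from the work of Billey--Postnikov \cite{BP} and Billey--Braden \cite{BB} on Schubert varieties.

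The second section collects definitions and general lemmas. One of them turns Poincar\'e duality into a local statement: rational smoothness cannot fail on a nonempty finite set. In the third section we first find the five patterns and show that each is an obstruction. We then prove rational smoothness in all remaining cases by confining any failure to a finite set. We finish with regular nilpotent matrices, where the obstruction comes from intersection numbers of local cycles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Let $G$ be a connected complex reductive group with Borel subgroup $B$, maximal torus $T\subseteq B$ and Weyl group $W$. Let $\fg\supseteq\fb\supseteq\fh$ be the Lie algebras, $U$ the unipotent radical of $B$, and $U^-$ its opposite. We write $\Phi\supseteq\Phi^+\supseteq\Delta$ for the roots, positive roots and simple roots, numbered as in Bourbaki. Fix root vectors $E_\gamma\in\fg_\gamma$ and a nondegenerate invariant symmetric form $\kappa$ on $\fg$, and write $g\cdot x$ for the adjoint action. Homology and cohomology have rational coefficients.

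We use the following standard facts about regular elements (see \cite{Ko1}). An element $x\in\fg$ is regular if and only if it lies in finitely many Borel subalgebras. It then lies in finitely many parabolic subalgebras, and its image in the Levi quotient of each is regular. Moreover, the gradients at $x$ of the invariant polynomials span the centralizer $\fz_\fg(x)$, and the orbit of $x$ is open in its fiber of the adjoint quotient $\chi:\fg\to\fh/W$.

\begin{defn}
A Hessenberg space is a $B$-stable subspace $H\subseteq\fg$ containing $\fb$. The Hessenberg variety of $x\in\fg$ and $H$ is
\[
\B(x,H)=\{gB\in G/B : g^{-1}\cdot x\in H\}.
\]
It is called regular if $x$ is regular.
\end{defn}

If $H$ is stable under a parabolic subgroup $P\supseteq B$, the same condition defines a variety $\cP(x,H)\subseteq G/P$, and $\B(x,H)\to\cP(x,H)$ is a fiber bundle with fiber $P/B$. Write
\[
H=\fb\oplus\bigoplus_{\gamma\in\Psi}\fg_{-\gamma},\qquad
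H^\perp=\bigoplus_{\gamma\in I}\fg_\gamma .
\]
Then $\Psi$ is a lower order ideal of $\Phi^+$ and $I=\Phi^+-\Psi$. We call $H$ \emph{indecomposable} if $\Delta\subseteq\Psi$.

In general, let $\fp$ be the standard parabolic subalgebra whose Levi subalgebra $\fl$ has simple roots $\Delta\cap\Psi$. The intersections of $H$ with the simple factors of $\fl$ are indecomposable, and we call them the \emph{components} of $H$. Since $H\subseteq\fp$, for regular $x$ the variety $\B(x,H)$ maps to the finite set $\cP(x,\fp)$, and the fibers are regular Hessenberg varieties for $H\cap\fl$. So $\B(x,H)$ is a disjoint union of products of regular Hessenberg varieties for the components of $H$.

Suppose $\fg$ is simple with highest root $\theta$. For $J\subsetneq\Delta$ let $\fp_J=\fl_J\oplus\fu_J$ be the standard parabolic subalgebra. The center of $\fu_J$ is the irreducible $\fl_J$-module of highest weight $\theta$, and its set of roots is
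\[
I_J=\{\gamma\in\Phi^+ : \theta-\gamma\in\Z J\}.
\]
The sets $I_J$ are the sets of roots on the standard parabolic faces of the root polytope \cite{CM}.

\begin{defn}
A Hessenberg space in a simple Lie algebra is central if it is indecomposable and either $I=\emptyset$ or $I=I_J$ for some $J\subsetneq\Delta$.
\end{defn}

\begin{defn}
A pattern of $H$ is a pair $(\Phi',\Psi\cap\Phi')$, where $\Phi'$ is the intersection of $\Phi$ with a linear subspace and has positive system $\Phi'\cap\Phi^+$.
\end{defn}

Such a $\Phi'$ is the root system of a Levi subgroup $M\supseteq T$, and the pattern describes the Hessenberg space $H\cap\fm$ of $\fm$. A pattern of a pattern is a pattern.

A variety $X$ is \emph{rationally smooth at $p$} if, for all $p'$ near $p$, the group $H_i(X,X-p')$ is $\Q$ for $i=2\dim_pX$ and zero otherwise. This depends only on the analytic germ at $p$. It is preserved and reflected by smooth morphisms, and holds for a product exactly when it holds for both factors. It forces $X$ to have a single branch at every point near $p$. We will use repeatedly the following theorem of Smith type \cite[Theorem 1.1]{Br}.

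\begin{lem}\label{smith}
If a torus $S$ acts on $X$ and $X$ is rationally smooth at a fixed point $p$, then $X^S$ is rationally smooth at $p$.
\end{lem}

\begin{lem}\label{levi}
Let $M\supseteq T$ be a Levi subgroup and $x\in\fm$. If $\B(x,H)$ is rationally smooth, then so is the Hessenberg variety $\B_M(x,H\cap\fm)$ for $M$. In particular, if all regular Hessenberg varieties for $H$ are rationally smooth, the same is true for every pattern of $H$.
\end{lem}

\begin{proof}
Let $S$ be the connected center of $M$. It acts on $\B(x,H)$, and $M/(M\cap B)$ is a connected component of $(G/B)^S$. So the first claim follows from Lemma \ref{smith}. Now let $x$ be regular in $\fm$, with semisimple part $x_s$, and let $z$ be a general element of the center of $\fm$. Then $\fz_\fg(x_s+z)=\fz_\fm(x_s)$, so $x+z$ is regular in $\fg$. It defines the same Hessenberg variety for $M$ as $x$ does.
\end{proof}

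The next lemma gives local equations.

\begin{lem}\label{slice}
Let $x\in\fb$ be regular and set
\[
\Sigma=\Big\{y\in x+\fh+\bigoplus_{\gamma\in\Psi}\fg_{-\gamma} : \chi(y)=\chi(x)\Big\}.
\]
If $\B(x,H)$ is rationally smooth, then $\Sigma$ has a single branch at every point near $x$.
\end{lem}

\begin{proof}
The variety $\{g\in G: g^{-1}\cdot x\in H\}$ maps smoothly onto both $\B(x,H)$ and $(G\cdot x)\cap H$. Hence $H\cap\chi^{-1}(\chi(x))$ is rationally smooth at $x$. Let $A$ be the affine space in the definition of $\Sigma$. Since $x$ is regular, $[\fb,x]$ is the whole nilradical of $\fb$. Therefore the action map $B\times A\to H$ is smooth at $(1,x)$. The preimage of $H\cap\chi^{-1}(\chi(x))$ is $B\times\Sigma$, so $\Sigma$ is rationally smooth at $x$.
\end{proof}

Let $x$ be regular and $H$ indecomposable. Then $\B(x,H)$ is irreducible \cite{P} and its cohomology ring satisfies Poincar\'e duality \cite{BaC}. That is, cap product with the fundamental class is an isomorphism from cohomology to homology. The proof in \cite{BaC} rests on Precup's palindromicity theorem.

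\begin{lem}\label{finite}
Let $x$ be regular and let $H$ be indecomposable and $P$-stable. If $\cP(x,H)$ is rationally smooth outside a finite set, then it is rationally smooth.
\end{lem}

\begin{proof}
Put $Y=\cP(x,H)$ and $X=\B(x,H)$, with projection $\pi:X\to Y$. The fundamental class defines a morphism $\Q_Y\to\omega_Y[-2\dim Y]$ to the shifted dualizing complex. Its cone $C$ vanishes on an open set exactly when that set is rationally smooth, so $C$ has finite support. As $\pi$ is smooth, $\pi^*C$ is the corresponding cone for $X$. Poincar\'e duality for $X$ gives
\[
0=H^*(X,\pi^*C)=\bigoplus_{p\in Y}H^*(C_p)\otimes H^*(P/B),
\]
and so $C=0$.
\end{proof}

Our last tool is a form of the equivariant multiplicities used in \cite{Br}.

\begin{lem}\label{mult}
Let $\C^*$ act linearly on $\C^N$ with nonzero weights, and let $X$ be a stable closed subvariety that is rationally smooth at $0$. One can attach a number $[Z]\in\Q$ to each stable pure-dimensional analytic germ $Z\subseteq X$ at $0$, with $[\emptyset]=0$ and $[\{0\}]\neq0$, so that the following hold.
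\begin{enumerate}
\item Let $m=\dim Z$, and let $\varphi:(Z,0)\to(\C^m,0)$ be a finite map whose components have weights $a_1,\dots,a_m$. Then $a_1\cdots a_m[Z]=\deg(\varphi)\,[\{0\}]$.
\item Suppose $Z\cap Z'$ has codimension at least $\codim Z+\codim Z'$ in $X$, and let $Z''$ be the union of its components of exactly this codimension. Suppose that at a general point of each component of $Z''$ the spaces $X$, $Z$, $Z'$ are smooth and $Z$, $Z'$ are transverse. Then $[Z][Z']=[Z'']$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_0$ be the intersection of $X$ with a small open ball stable under $S^1$. It is a contractible oriented rational homology manifold, so $H^*_{S^1}(X_0)=\Q[\zeta]$ with $\zeta$ of degree two. By duality, a germ $Z$ of codimension $c$ has a class in $H^{2c}_{S^1}(X_0,X_0-Z)$. Define $[Z]\zeta^c$ to be its image in $H^*_{S^1}(X_0)$. The origin is the only fixed point, so $[\{0\}]\neq0$ by the localization theorem.

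For (1), cap the fundamental class of $Z$ with the pullback of the Thom class of $0\in\C^m$. The result is $\deg(\varphi)$ times the class of the origin, and the Thom class restricts to the Euler class $a_1\cdots a_m\zeta^m$. For (2), the cup product of the two classes is supported on $Z\cap Z'$. It is therefore a combination of the classes of the components of $Z''$, and transversality shows that each coefficient is $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Results}

We begin with the patterns that obstruct rational smoothness. In types $B_2$ and $G_2$ we write $\alpha$ for the short simple root and $\beta$ for the long one.

\begin{defn}\label{forbidden}
The following five pairs $(\Phi,\Psi)$ are called forbidden:
\begin{center}
\begin{tabular}{llll}
\textup{(i)} & $(A_3,\ \Delta)$, & \quad\textup{(iv)} & $(G_2,\ \Delta\cup\{\alpha+\beta\})$,\\
\textup{(ii)} & $(B_2,\ \Delta)$, & \quad\textup{(v)} & $(C_3,\ \Delta\cup\{\alpha_2+\alpha_3\})$.\\
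\textup{(iii)} & $(G_2,\ \Delta)$, & &
\end{tabular}
\end{center}
\end{defn}

\begin{prop}\label{combinatorics}
Let $\fg$ be simple and $H$ indecomposable. If $H$ is not central, then it has a forbidden pattern.
\end{prop}

\begin{proof}
Call a simple root $\sigma$ \emph{inner} if $\gamma,\gamma+\sigma\in I$ for some $\gamma$, and \emph{outer} if $\delta\in\Psi$ and $\delta+\sigma\in I$ for some $\delta$. Every positive root is joined to $\theta$ by a chain of roots whose steps are simple roots. It follows that $H$ is central if and only if no simple root is both inner and outer. (If $I\ne\emptyset$, take $J$ to be the set of inner roots.)

For $\gamma\in\Phi^+$ let $\ell(\gamma)$ be the least number of elements of $\Psi$, with repetition allowed, whose sum is $\gamma$. We make two observations.

First, if $H$ is central then $\ell\leq2$. Indeed, suppose $I=I_J$. Then $\fu_J$ contains a simple root space and its center $H^\perp$ does not. So $[\fu_J,\fu_J]$ is a nonzero ideal of $\fu_J$. It meets the center, and hence contains it by irreducibility. Thus every root in $I$ is the sum of two noncentral roots of $\fu_J$, and these lie in $\Psi$.

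Second, if $\ell\leq2$ then no sum of two elements of $I$ is a root. Otherwise we have a root $\gamma_1+\gamma_2=\delta_1+\delta_2$ with $\gamma_i\in I$ and $\delta_i\in\Psi$. After renumbering, $(\delta_1,\gamma_1)>0$, so $\delta_1-\gamma_1=\gamma_2-\delta_2$ is a root. Then $\delta_1>\gamma_1$ or $\delta_2>\gamma_2$, which is impossible since $\Psi$ is a lower ideal.

Now assume $H$ is not central. We claim that it has a pattern of rank at most three that is irreducible, indecomposable and not central.

Suppose $\ell$ takes a value greater than $2$. Adding a simple root raises $\ell$ by at most one, so some root $\gamma=\delta_1+\delta_2+\delta_3$ with $\delta_i\in\Psi$ has $\ell(\gamma)=3$. Let $\Phi'$ be the set of roots in the span of the $\delta_i$. Each simple root of $\Phi'$ occurs in some $\delta_i$, so it lies in $\Psi$ and occurs in $\gamma$. The pattern on $\Phi'$ is therefore indecomposable and irreducible. It is not central by the first observation.

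Suppose instead that $\ell\leq2$. Choose $\sigma$ both inner and outer, with $\gamma$ and $\delta$ as above, and let $\Phi'$ be the set of roots in the span of $\sigma,\gamma,\delta$. It is irreducible because $\gamma+\sigma$ and $\delta+\sigma$ are roots, and $\sigma$ is a simple root of $\Phi'$ that is both inner and outer. It remains to show that no simple root $\sigma'$ of $\Phi'$ lies in $I$. Such a $\sigma'$ does not occur in $\delta$ or in $\sigma$. So $\delta+\sigma$ lies in an irreducible component of the subsystem generated by the other simple roots of $\Phi'$. The highest root $\rho$ of that component lies in $I$, and $(\rho,\sigma')<0$. Then $\rho+\sigma'$ is a root, contrary to the second observation. This proves the claim.

We may therefore assume that $\Phi$ has rank at most three. In types $A_1$ and $A_2$ every indecomposable space is central. In types $A_3$, $B_2$ and $G_2$ the noncentral ones are exactly (i)--(iv).

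In type $B_3$, suppose $I$ contains a short root, and take $k$ maximal with $\epsilon_k\in I$. Then $k\le 2$, and the span of $\epsilon_k,\epsilon_{k+1}$ gives pattern (ii). Otherwise $I$ is an initial segment of the chain $\epsilon_1+\epsilon_2>\epsilon_1+\epsilon_3>\epsilon_2+\epsilon_3$, and $H$ is central.

In type $C_3$, suppose first that $2\epsilon_2\notin I$. Either $I\subseteq\{2\epsilon_1\}$ and $H$ is central, or the span of $\epsilon_1,\epsilon_2$ gives (ii). Next, if $\epsilon_2+\epsilon_3\in I$ then the span of $\epsilon_2,\epsilon_3$ gives (ii). Three cases remain. With $K=\{2\epsilon_1,\epsilon_1+\epsilon_2,2\epsilon_2\}$, they are
\[
I=K,\qquad I=K\cup\{\epsilon_1+\epsilon_3\},\qquad I=K\cup\{\epsilon_1\pm\epsilon_3\}.
\]
The first is central, the second has pattern (ii) on the span of $\epsilon_1,\epsilon_3$, and the third is (v).
\end{proof}

\begin{prop}\label{bad}
For each forbidden pair there is a regular element $x$ such that $\B(x,H)$ is not rationally smooth. In case \textup{(i)} any regular $x$ with two Jordan blocks of size two will do. In the other cases $x$ can be chosen so that $\fz_\fg(x_s)$ has semisimple rank one.
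\end{prop}

\begin{proof}
In each case we find points of the variety $\Sigma$ of Lemma \ref{slice}, arbitrarily close to $x$, at which there are two branches.

For (i), we work in $\mathfrak{gl}_4$. After adding a scalar and conjugating, $x$ has diagonal $(c,-c,c,-c)$ with $c\neq0$, ones on the superdiagonal, and zeros elsewhere. Consider a tridiagonal matrix with ones on the superdiagonal, diagonal $(a,a',b',b)$ and subdiagonal $(q_1,q,q_3)$. Its characteristic polynomial is $fg-q(t-a)(t-b)$, where
\[
f=(t-a)(t-a')-q_1,\qquad g=(t-b)(t-b')-q_3 .
\]
We may use $a,b,q$ and the coefficients of $f$ and $g$ as coordinates. Then $\Sigma$ is defined by
\begin{equation}\label{A3}
fg=(t^2-c^2)^2+q(t-a)(t-b).
\end{equation}
Take a point with $f=g=t^2-c^2$, $q=0$ and $a,b\neq\pm c$. For small $q\neq0$ the right side of \eqref{A3} has two simple roots near $c$ and two near $-c$. Both pairs are interchanged when $q$ goes around $0$. Near our point, $\Sigma\cap\{q\neq0\}$ is the four-sheeted cover obtained by choosing one root from each pair to be the roots of $f$. The monodromy has two orbits, so $\Sigma$ has two branches.

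In the other cases we choose roots as follows, and in case (v) we write $\alpha=\alpha_1$.
\[
\begin{array}{c|c|c|c}
 & \text{(ii), (iii)} & \text{(iv)} & \text{(v)}\\ \hline
\gamma & 2\alpha+\beta & 3\alpha+\beta & 2\alpha_1+2\alpha_2+\alpha_3\\
\delta & \beta & \alpha+\beta & \alpha_3
\end{array}
\]
Choose $s\in\fh$ on which no roots vanish except $\pm\gamma$. Then $x=s+E_\gamma$ is regular, with centralizer $\ker\gamma\oplus\fg_\gamma$. Write points of $\Sigma$ as $x+h+\nu$, where $h\in\fh$ and $\nu=\sum_{\rho\in\Psi}y_\rho E_{-\rho}$, and give the variable $y_\rho$ weight $\rho$. By $T$-invariance, any invariant polynomial $F$ has an expansion
\[
F(x+h+\nu)=F(s+h)+\sum_{k\geq1}F_k(h,\nu),
\]
where $F_k$, the term of order $k$ in $E_\gamma$, has weight $k\gamma$ in $\nu$. In all four cases every monomial of weight $k\gamma$ is divisible by $y_\alpha^{2k}$.

Choose $F$ with $F(s)=0$ and $dF_x=\kappa(E_\gamma,\cdot)$. We claim that
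\begin{equation}\label{Qclaim}
F_1(0,\nu)=y_\alpha^2\,Q(\nu),\quad\text{where $Q$ is not divisible by $y_\alpha$.}
\end{equation}
Conjugating by $T$ gives $dF_{s+tE_\gamma}=t\kappa(E_\gamma,\cdot)$ for all $t$. Hence $dF_s=0$ and $d^2F_s(E_\gamma,\cdot)=\kappa(E_\gamma,\cdot)$. Differentiating the identity $dF_y([\xi,y])=0$ at $y=s$ shows that $[\fg,s]$ lies in the radical of $d^2F_s$.

Let $L$ be the Levi subgroup obtained by omitting the long simple root. That root has coefficient $1$ in $\gamma$ and in $\delta$. Take $\nu=\nu_0+y_\delta E_{-\delta}$ with $\nu_0\in\fl$. Since $s$ is regular in $\fl$, we have $s+\nu_0=v\cdot s$ for some $v\in U^-\cap L$. Now $F_1(0,\nu)=dF_{s+\nu}(E_\gamma)$ is linear in $y_\delta$, and $v^{-1}\cdot E_\gamma\in E_\gamma+[\fg,s]$. Therefore
\[
F_1(0,\nu)=y_\delta\, d^2F_{v\cdot s}(E_\gamma,E_{-\delta})=y_\delta\,\kappa(E_\gamma,v^{-1}\cdot E_{-\delta}).
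\]
In rank two, $\gamma=\delta+2\alpha$ and $v$ is the exponential of a nonzero multiple of $y_\alpha E_{-\alpha}$, so we get a nonzero multiple of $y_\alpha^2y_\delta$. In case (v), $E_{-\delta}$ and $E_{-\gamma}$ are the squares of the highest and lowest weight vectors in a module $\mathrm{Sym}^2\C^3$ for $L$. On $\C^3$ the element $s+\nu_0$ is lower bidiagonal with distinct eigenvalues, so the corner entry of $v^{-1}$ is a nonzero multiple of $y_{\alpha_1}y_{\alpha_2}$. We get a nonzero multiple of $y_{\alpha_1}^2y_{\alpha_2}^2y_\delta$. This proves \eqref{Qclaim}.

Near $x$, the variety $\Sigma$ is defined by $F$ together with invariants whose gradients at $x$ form a basis of $\ker\gamma$. Put $z=\gamma(h)$. The latter equations can be solved in the form $h=h_0(z)+y_\alpha^2h_1(z,\nu)$, with $h_0(0)=0$. The remaining equation is
\[
F(s+h_0(z))+y_\alpha^2R(z,\nu)=0,
\]
and $R=Q$ on $\{z=y_\alpha=0\}$ because $dF_s=0$. The first term vanishes to order exactly two at $z=0$, since $\fh\to\fh/W$ has local degree two at $s$. So there are two branches at each point near $x$ where $z=y_\alpha=0$ and $Q\neq0$.
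\end{proof}

We turn to central Hessenberg spaces. The set $I_J$ depends only on the union $J_0$ of those connected components of $J$ that are not orthogonal to $\theta$. Going through the Dynkin diagrams, a central space $H\neq\fg$ is of at least one of the following kinds.
\begin{enumerate}
\item[(a)] $\fg=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, and $J_0\subseteq\{\alpha_1,\dots,\alpha_{a-1}\}$ is such that $I$ is the set of roots $\epsilon_i+\epsilon_j$ with $i,j\leq a$, where $2a<\dim V$.
\item[(b)] $\fg=\mathfrak{sl}_n$ and $I=\{\epsilon_i-\epsilon_j: i\leq a,\ j>n-b\}$, where $a+b<n$.
\item[(c)] $J_0$ is empty, or is of type $A$ with $H^\perp$ its standard representation. Every nonzero element of $H^\perp$ then lies in the minimal nilpotent orbit $\Omin$.
\item[(d)] $J_0\subset\Delta$ is $B_3\subset F_4$, $D_4\subset E_6$, $D_5\subset E_7$ or $D_7\subset E_8$, and $H^\perp$ is the vector representation, of dimension $7$, $8$, $10$ or $14$.
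\end{enumerate}
Every other choice of $J_0$ is the complement of a cominuscule node, and then $I_J$ contains a simple root.

\begin{prop}\label{classical}
In cases \textup{(a)} and \textup{(b)}, $\B(x,H)$ is rationally smooth for every regular $x$.
\end{prop}

\begin{proof}
Let $V$ have a nondegenerate form with $\langle v,w\rangle=\varepsilon\langle w,v\rangle$, where $\varepsilon=\pm1$. Let $x$ be a regular element of the Lie algebra of its isometry group, and set
\[
Y_a(V)=\{A\in \mathrm{Gr}(a,V): \langle A,A\rangle=\langle xA,A\rangle=0\}.
\]
When $2a<\dim V$ this is the variety $\cP(x,H)$ of case (a). We prove by induction on $a$ that $Y_a(V)$ is rationally smooth, the case $a=0$ being trivial. Only finitely many isotropic subspaces are $x$-stable. By Lemma \ref{finite}, it is enough to treat a point $A$ that is not $x$-stable.

Choose $c\neq0$ such that $x-c$ is invertible. Form the orthogonal sum $V'=V\oplus\C e_+\oplus\C e_-$ with a hyperbolic plane, where $\langle e_+,e_-\rangle=1$, and extend $x$ by $xe_\pm=\pm ce_\pm$. Put $Y'=Y_a(V')$. Let $\C^*$ act on $e_\pm$ with weights $\pm1$ and trivially on $V$. Then $Y_a(V)$ is a union of connected components of the fixed locus in $Y'$. By Lemma \ref{smith}, it suffices to show that $Y'$ is rationally smooth at $A$.

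We first show that the open set $\Omega=\{A'\in Y': A'\not\subseteq V\oplus\C e_-\}$ is rationally smooth. Each $A'\in\Omega$ has bases of the form
\[
e_++v_0+\mu_0e_-,\qquad v_i+\mu_ie_-\quad(1\leq i<a),
\]
with $v_0,\dots,v_{a-1}\in V$, and the variety of such bases is smooth over $\Omega$. The vectors $v_1,\dots,v_{a-1}$ are independent because $e_-\notin A'$. The equations of $Y'$ say that they span a point of $Y_{a-1}(V)$, that
\[
\mu_i=-\langle v_0,v_i\rangle\quad\text{and}\quad\langle(x-c)v_0,v_i\rangle=0\qquad(1\leq i<a),
\]
and that
\[
\langle v_0,v_0\rangle+(1+\varepsilon)\mu_0=0,\qquad
\langle xv_0,v_0\rangle+c(1-\varepsilon)\mu_0=0 .
\]
One of the last two equations is vacuous and the other determines $\mu_0$. The $a-1$ linear conditions on $v_0$ are independent. So the variety of bases is a vector bundle over the frame bundle of $Y_{a-1}(V)$, and $\Omega$ is rationally smooth by induction.

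Next we move $A$ into $\Omega$ by an Eichler transformation. For $w\in V$ and $u=v+\lambda e_++\mu e_-\in V'$, put
\[
\bar u=v+\tfrac12\mu w,\qquad T_w(u)=u+\mu w-\langle\bar u,w\rangle e_+ .
\]
Then $T_{-w}=T_w^{-1}$. For any scalar $t$, a direct computation gives
\begin{multline}\label{eichler}
\langle(t-x)T_wu_1,T_wu_2\rangle-\langle(t-x)u_1,u_2\rangle\\
=\varepsilon\mu_1\langle(x-c)\bar u_2,w\rangle-\mu_2\langle(x-c)\bar u_1,w\rangle .
\end{multline}
Define
\[
\Gamma=\{(A',w)\in Y'\times V: \langle(x-c)\bar u,w\rangle=0\text{ for all }u\in A'\}.
\]
The vector $\bar u$ is unchanged when $(u,w)$ is replaced by $(T_wu,-w)$. Together with \eqref{eichler}, this shows that $(A',w)\mapsto(T_wA',-w)$ is an involution of $\Gamma$.

Locally $\Gamma$ is defined in $Y'\times V$ by $a$ equations. If $A'\subseteq V\oplus\C e_+$ and $e_+\notin A'$, these restrict to independent linear equations in $w$. So the projection $\Gamma\to Y'$ is smooth at every point above such an $A'$.

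Since $A$ is not $x$-stable, $(x-c)A\neq A$. Choose $w\in V$ orthogonal to $(x-c)A$ but not to $A$. Then $(A,w)\in\Gamma$, and $T_wA=\{v-\langle v,w\rangle e_+: v\in A\}$ lies in $\Omega$. The projection is smooth at both $(A,w)$ and $(T_wA,-w)$. Hence $Y'$ is rationally smooth at $A$, which completes case (a).

For (b), take case (a) for $\mathfrak{sp}_{2n}$ with $a+b$ in place of $a$. The differences of the weights
\[
\epsilon_1,\dots,\epsilon_a,\ \ \epsilon_{a+b+1},\dots,\epsilon_n,\ \ -\epsilon_{a+b},\dots,-\epsilon_{a+1}
\]
are the roots of a Levi subalgebra $\mathfrak{gl}_n$, and the corresponding pattern is (b). Lemma \ref{levi} applies.
\end{proof}

\begin{prop}\label{exceptional}
In cases \textup{(c)} and \textup{(d)}, $\B(x,H)$ is rationally smooth for every regular $x$.
\end{prop}

\begin{proof}
Suppose first that $I=\{\theta\}$. The variety $\PP(\Omin)$ is a partial flag variety, and $\cP(x,H)$ is its hyperplane section $D=\{[\eta]:\kappa(x,\eta)=0\}$. A singular point $[\eta]$ of $D$ satisfies $[x,\eta]=0$, so $x$ lies in the corresponding parabolic subalgebra. There are finitely many such points, and $D$ is rationally smooth by Lemma \ref{finite}.

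In general let $P$ be the stabilizer of $H$, with Levi factor $L$ and opposite unipotent radical $U_P^-$. In case (d), $L$ has two orbits on $H^\perp-\{0\}$: the quadric cone $L\cdot E_\theta$ and its complement. Here $H^\perp$ and $\fp$ are the degree two part and the nonnegative part of the Dynkin grading for the orbit $\widetilde A_1$ in $F_4$, or $2A_1$ in type $E$ (see the tables in \cite{CoM}). Consequently
\begin{equation}\label{JM}
\fz_\fg(\eta)\subseteq\fp\quad\text{for every $\eta\in H^\perp$ outside the quadric cone.}
\end{equation}

By Lemma \ref{finite} we may ignore the finitely many points $gP$ with $g^{-1}\cdot x\in\fp$. After conjugating $x$, we must prove that $\cP(x,H)$ is rationally smooth at the base point when $x\in H-\fp$. In the chart $U_P^-$ the variety is defined by the functions
\[
s_\eta(u)=\kappa(x,u\cdot\eta),\qquad\eta\in H^\perp .
\]
The linear form $\xi\mapsto\kappa(x,[\xi,\eta])$ vanishes on $\fp$. So $ds_\eta$ vanishes at $u=1$ if and only if $\eta$ lies in $\mathfrak a=H^\perp\cap\fz_\fg(x)$. If $\mathfrak a=0$, the point is smooth.

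Assume $\mathfrak a\ne0$. Its nonzero elements lie in $L\cdot E_\theta$; in case (d) this follows from \eqref{JM}. Only finitely many lines in $\Omin$ commute with $x$, so $\mathfrak a$ is a line. Conjugating by $L$, we may assume $\mathfrak a=\fg_\theta$.

List the root vectors of $H^\perp$ as $\eta_0=E_\theta,\eta_1,\dots,\eta_m$, followed in case (d) by the lowest one, $\eta_\infty$. Write $s_j=s_{\eta_j}$. Near $[E_\theta]$, the points of $L\cdot[E_\theta]$ are represented by
\[
\eta(\tau)=\eta_0+\sum_{j=1}^m\tau_j\eta_j+Q(\tau)\eta_\infty ,
\]
where $Q$ is a quadratic form and the last term is absent in case (c). Let $Z=U_P^-$ in case (c), and let $Z=\{s_\infty=0\}\subset U_P^-$ in case (d). It is smooth at $1$. We claim that
\[
\psi:Z\times\C^m\to\PP(\Omin),\qquad(u,\tau)\mapsto[u\cdot\eta(\tau)]
\]
is a submersion at $(1,0)$.

The same formula defines a submersion on $U_P^-\times\C^m$, since $\fg=\fu_P^-+\fp$. This settles case (c). In case (d) we need a vector in the kernel of its differential on which $ds_\infty$ is nonzero. Grade $\fg$ by the coroot $\theta^\vee$. Then $\eta_\infty\in\fg_0$, and $x=x_0+x_1+x_2$ because $x$ commutes with $E_\theta$. The kernel contains $\fu_P^-\cap\fg_0$. If $ds_\infty$ vanished on this subspace, then $\kappa(x,[\fg_0,\eta_\infty])=0$, that is, $[x_0,\eta_\infty]=0$. So $x_0$ would commute with $E_\theta+\eta_\infty$, and \eqref{JM} would give $x_0\in\fp$. As $x_1+x_2\in\fb$, this contradicts $x\notin\fp$. The claim follows.

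Therefore the hypersurface
\[
\psi^{-1}(D)=\Big\{s_0+\sum_{j=1}^m\tau_js_j=0\Big\}\subset Z\times\C^m
\]
is rationally smooth at $(1,0)$. Extend $s_1,\dots,s_m$ to local coordinates on $Z$, and write $s_0=g+\sum a_js_j$ with $g$ independent of $s_1,\dots,s_m$. The $a_j$ vanish at $1$ because $ds_0$ does. In terms of $\tau_j'=\tau_j+a_j$, the equation is $g+\sum\tau_j'\,s_j=0$. Let $\C^*$ act with weight $1$ on the $\tau'_j$ and weight $-1$ on the $s_j$. The fixed locus is $\{g=s_1=\dots=s_m=0\}\subset Z$, which is the germ of $\cP(x,H)$. Lemma \ref{smith} finishes the proof.
\end{proof}

Combining the four propositions gives the classification.

\begin{thm}\label{main}
Let $G$ be a connected complex reductive group and $H$ a Hessenberg space. The following are equivalent.
\begin{enumerate}
\item $\B(x,H)$ is rationally smooth for every regular $x$.
\item $\B(x,H)$ is rationally smooth for every regular $x$ such that $\fz_\fg(x_s)$ has semisimple rank at most two.
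\item $H$ has none of the five patterns of Definition \ref{forbidden}.
\item Every component of $H$ is central.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Suppose $H$ has a forbidden pattern, with Levi subalgebra $\fm$. Take the element of $\fm$ given by Proposition \ref{bad} and add a general central element of $\fm$. By Lemma \ref{levi} and its proof, the sum violates (2). So (2) implies (3). The components of $H$ are patterns of $H$, so (3) implies (4) by Proposition \ref{combinatorics}. Finally, $\B(x,H)$ is a disjoint union of products of regular Hessenberg varieties for the components of $H$. So (4) implies (1) by Propositions \ref{classical} and \ref{exceptional}.
\end{proof}

Now let $G=GL_n(\C)$. A Hessenberg space has the form $H=\{y: y_{ij}=0\text{ for }i>h(j)\}$ for a nondecreasing function $h$ with $j\le h(j)\le n$. Its \emph{indifference graph} has vertices $1,\dots,n$, with $i<j$ adjacent when $j\leq h(i)$. The vertices of an induced path occur in monotone order, so pattern (i) is the same as an induced path on four vertices. An indecomposable $H$ is central exactly when $h$ takes at most one value other than $n$.

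Lemma \ref{levi} gives no information about a regular nilpotent element, which lies in no proper Levi subalgebra. We treat that case with Lemma \ref{mult}.

\begin{thm}\label{typeA}
Let $x\in\mathfrak{gl}_n(\C)$ be regular. Suppose that $x$ is nilpotent, or has a Jordan block of size at least four, or has two Jordan blocks of size two. Then $\B(x,H)$ is rationally smooth if and only if the indifference graph of $H$ has no induced path on four vertices.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{main}. For necessity, we first take $x$ to be the nilpotent Jordan block $\nil$. Then $\B(\nil,H)$ is a product over the components of $H$, so we may assume that $H$ is indecomposable and not central. Suppose that $\B(\nil,H)$ is rationally smooth.

There is an index $k$ with $h(k-1)<h(k)<n$. Put $l=h(k)$. Let $P$ be the block upper triangular subgroup with blocks $[1,k]$, $[k+1,l-1]$ and $[l,n]$, and let $L$ be its Levi factor. The block sizes satisfy $n_1\geq2$, $n_2\geq0$ and $n_3\geq2$. For $y\in H$, the only entry of the $(3,1)$ block that can be nonzero is $q=y_{lk}$. Let $f_1,f_2,f_3$ be the characteristic polynomials of the diagonal blocks of $y$.

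Let $w$ be the permutation matrix that reverses each block, and set $y_0=w^{-1}\cdot\nil\in H\cap\fp$. A neighborhood of $wB$ in $\B(\nil,H)$ is
\[
X=\{u\in U^-: y(u)\in H\},\qquad\text{where } y(u)=u^{-1}\cdot y_0 .
\]
A cocharacter of $T$ that scales $y_0$ with weight one acts on $U^-$ by conjugation, with nonzero weights. It preserves $X$, and the entries of $y(u)$ are weight vectors. The function $q$ and the coordinates of $U_P^-$ have nonzero weights of the same sign. We work with germs at $u=1$. Let $Z$ and $Z'$ be the subschemes of $X$ where the $(2,1)$ block and the $(3,2)$ block of $y(u)$ vanish, respectively, and let $Y=Z\cap Z'$.

We first describe $Y$ as a finite cover. Consider the equations of $X$ that come from the diagonal blocks. They vanish on $U_P^-$, since $y(u)\in y_0+w^{-1}\cdot\fb^-$ there, where $\fb^-$ is the opposite Borel subalgebra. Their differentials at $1$ are independent, because the diagonal blocks of $y_0$ are lower triangular Jordan blocks and $h(j)>j$ for $j<n$. So we can choose entries $z_1,\dots,z_m$ of the diagonal blocks of $u$ which, together with these equations, cut out $U_P^-$ transversally. Set
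\[
\varphi=(q,z_1,\dots,z_m):Y\to\C^{m+1}.
\]
The scheme $\varphi^{-1}(0)$ is $\{u\in U_P^-: y(u)\in\fp\}$. This is the zero scheme of the vector field $y_0$ on $G/P$, so it is a single point of length $d=n!/(n_1!\,n_2!\,n_3!)$. Counting equations, we see that $X$, $Z$, $Z'$ and $Y$ are complete intersections, that $q$ vanishes on no component of any of them, and that $\varphi$ is finite and flat of degree $d$.

For $q\neq0$ there are $d$ factorizations $t^n+q=f_1f_2f_3$ into monic polynomials of degrees $n_1,n_2,n_3$. Given one of them, choose
\[
y\in y_0+(\fb\cap\fl)+qE_{lk}
\]
whose diagonal blocks have characteristic polynomials $f_1,f_2,f_3$. Here $E_{lk}$ is a matrix unit. The matrix $w\cdot y$ lies in $\nil+\fb^-$ and has $q$ in its lower left corner. Its characteristic polynomial is $f_1f_2f_3-q=t^n$, so it is $U^-$-conjugate to $\nil$. Now $w^{-1}U^-w=U_P^-(U\cap L)$, and $U\cap L$ fixes $E_{lk}$. We obtain a point $u\in Y\cap U_P^-$ with the given $q,f_1,f_2,f_3$. By scaling, these points are close to $1$ when $q$ is small.

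Thus the fiber of $\varphi$ over $(q,0)$ consists of $d$ reduced points, one for each factorization. At these points the equations of $Y$ have independent differentials. Hence $X$, $Z$ and $Z'$ are smooth, and $Z$ and $Z'$ are transverse, at a general point of every component of $Y$.

Next we split $Z$ and $Z'$ into unions of branches. Let $c(t)$ be the $(k,l)$ entry of the adjugate of $t-y(u)$. It is the constant $1$ at $u=1$. Since $y(u)$ is nilpotent, the matrix $y(u)-qE_{lk}$ has characteristic polynomial $t^n+qc(t)$. For $u$ near $1$ with $q\neq0$, this polynomial has $n$ simple roots. After dividing by an $n$-th root of $-q$, one of them is close to each $n$-th root of unity.

On $Z$ the polynomial $f_1$ divides $t^n+qc(t)$. Its roots therefore determine a rotation class $\sigma$ of $n_1$-element subsets of $\Z/n$, which is locally constant on $Z\cap\{q\neq0\}$. Let $Z_\sigma$ be the union of the components of $Z$ with class $\sigma$. In the same way, $f_3$ defines $Z'_\tau\subseteq Z'$ for each rotation class $\tau$ of $n_3$-element subsets. By our description of the fiber, the top-dimensional part of $Z_\sigma\cap Z'_\tau$ has degree
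\[
d_{\sigma\tau}=|\{(S,S')\in\sigma\times\tau: S\cap S'=\emptyset\}|
\]
over $\C^{m+1}$. Lemma \ref{mult} shows that $d_{\sigma\tau}$ is a fixed nonzero multiple of $[Z_\sigma][Z'_\tau]$. So the matrix $(d_{\sigma\tau})$ has rank one.

Put $p_{\sigma\tau}=d_{\sigma\tau}/(|\sigma||\tau|)$. The sum $\sum_\tau|\tau|p_{\sigma\tau}=\binom{n-n_1}{n_3}$ is positive and independent of $\sigma$, and likewise with $\sigma$ and $\tau$ exchanged. As the matrix has rank one, $p_{\sigma\tau}$ is constant. But for $S\in\sigma$ and $S'\in\tau$,
\[
p_{\sigma\tau}=1-\tfrac1n\,\big|\{i-j: i\in S,\ j\in S'\}\big| .
\]
Let $S$ be an interval. The set of differences has $n_1+n_3-1$ elements when $S'$ is an interval, and $n_1+n_3$ elements when $S'=\{0,1,\dots,n_3-2,n_3\}$. This contradiction proves the theorem for nilpotent $x$.

For the other cases, let $x'$ be the given block of size $r\geq4$, or the sum of the two given blocks, in which case $r=4$. Choose an $r$-element set $K\subseteq\{1,\dots,n\}$ containing an induced path on four vertices. Conjugate $x$ into $\fm=\mathfrak{gl}(\C^K)\oplus\mathfrak{gl}(\C^{K^c})$ so that its first component is $x'$. Then $\B_M(x,H\cap\fm)$ is a product. Its first factor is not rationally smooth, by the nilpotent case or by Proposition \ref{bad}. Lemma \ref{levi} shows that $\B(x,H)$ is not rationally smooth.
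\end{proof}

\begin{cor}
Among the $\frac1n\binom{2n-2}{n-1}$ indecomposable Hessenberg spaces for $GL_n(\C)$, exactly $1+\binom{n-1}{2}$ give a rationally smooth regular nilpotent Hessenberg variety. The Peterson variety for $GL_n(\C)$ is rationally smooth if and only if $n\leq3$.
\end{cor}

\begin{proof}
The central spaces are $\fg$ and the spaces of case (b), indexed by the pairs $a,b\geq1$ with $a+b<n$. The indifference graph of the Peterson variety is the path on $n$ vertices.
\end{proof}

When $H$ has a forbidden pattern, we have not decided rational smoothness for every individual $x$. The answer does depend on $x$, since regular semisimple Hessenberg varieties are smooth. For $GL_n(\C)$, the non-semisimple cases left open are those in which all Jordan blocks have size at most three and at most one has size two. In other types we do not know whether the regular nilpotent variety alone detects the conditions of Theorem \ref{main}.

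\end{document}
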